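\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cns}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\Mloc}{M_{\mathrm{loc}}}
\newcommand{\ML}[1]{M_{\mathrm{loc}}^{(#1)}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1, \, #2 \rangle}

\title[Derivations and iterated local multipliers]
{Derivations and iterated local multipliers of prime C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

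\begin{document}

\begin{abstract}
Pedersen proved in 1978 that each derivation of a separable C*-algebra
is implemented by a local multiplier.
We settle several problems arising from this theorem by constructing:
\begin{itemize}
\item
A unital nuclear primitive C*-algebra of density~$\aleph_1$
with a derivation which no local multiplier implements.
Its local multiplier algebra has outer derivations.
\item
For each countable ordinal~$\gamma$,
a derivation of a unital nuclear primitive C*-algebra
which becomes inner after the local multiplier construction
has been applied $\gamma + 1$ times, and no sooner.
In particular, the third local multiplier algebra
can differ from the second.
\item
An automorphism which is the exponential of a derivation
and is nevertheless properly outer in Elliott's sense.
\end{itemize}
The examples are built around a dense point of the primitive ideal space,
following an idea of Kirchberg and Phillips.
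\end{abstract}

\maketitle

This paper exhibits derivations which are much farther from being inner
than is possible for separable C*-algebras.
The local multiplier algebra $\Mloc (A)$ of a C*-algebra~$A$
is the direct limit of the multiplier algebras of its essential ideals.
After work of Sakai on simple algebras~\cite{Sk}
and of Elliott on AF~algebras~\cite{El1},
Pedersen~\cite{Pd} proved that if $A$ is separable,
then every derivation of~$A$ is implemented by an element of $\Mloc (A)$.
Three problems grew out of this theorem
(see \cite{AM1}, \cite{AM3}, and~\cite{Gg}).
Can separability be omitted?
Are all derivations of $\Mloc (A)$ inner?
For how long can the sequence
$A, \, \Mloc (A), \, \Mloc (\Mloc (A)), \ldots$ keep growing?

Write $\ML{\beta} (A)$ for the term of this sequence
indexed by the ordinal~$\beta$,
with direct limits taken at limit ordinals.
We prove the following.
\begin{enumerate}
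\item\label{I1}
There is a unital nuclear primitive C*-algebra~$A$ of density~$\aleph_1$
with a derivation not implemented by any element of $\Mloc (A)$.
Moreover, $\Mloc (A)$ has an outer derivation.
(See Corollary~\ref{C:Ped}.)
\item\label{I2}
For each countable ordinal~$\gamma$,
there is a unital nuclear primitive C*-algebra~$A$
with a derivation which is implemented in $\ML{\gamma + 1} (A)$
but not in $\ML{\gamma} (A)$.
(See Corollary~\ref{C:Stage}.)
\item\label{I3}
There is a nuclear C*-algebra~$A$
such that $\ML{\beta} (A) \neq \ML{\beta + 1} (A)$
for every countable ordinal~$\beta$.
(See Corollary~\ref{C:Tower}.)
\item\label{I4}
The algebra in~(\ref{I1}) has a norm continuous flow~$\alpha$
such that $\alpha_t$ is properly outer in the sense of~\cite{El2}
whenever $|t| \geq \pi$.
So the equivalence of Elliott's and Kishimoto's notions
of proper outerness, proved in~\cite{OP} for separable algebras,
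fails in general.
(See Theorem~\ref{T:Outer}.)
\end{enumerate}

By the theorems of Pedersen and Sakai,
the algebra in~(\ref{I1}) can be neither separable nor simple.
Its density is thus the least possible.
The second and third problems also make sense
when restricted to separable algebras.
We do not settle those versions; see Question~\ref{Q:Sep}.

The earlier results closest to ours are as follows.
Gogi\'{c}~\cite{Gg} removed separability from Pedersen's theorem
for algebras whose irreducible representations are finite dimensional.
Somerset~\cite{Sm} showed that if $A$ is separable and unital,
and $\Prim (A)$ contains a dense $G_{\delta}$-set of closed points,
then $\ML{2} (A) = \Mloc (A)$ and all derivations of $\Mloc (A)$ are inner.
Ara and Mathieu~\cite{AM2} found the first algebra
with $\ML{2} (A) \neq \Mloc (A)$,
and Argerami, Farenick, and Massey~\cite{AFM}
showed that $C ([0, 1]) \otimes \cK$ is another.
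As far as we know,
no algebra with $\ML{3} (A) \neq \ML{2} (A)$ has appeared before.
For the corresponding question about symmetric rings of quotients
in pure algebra, see~\cite{AR}.

Our starting point is the paper~\cite{KP} of Kirchberg and Phillips.
They adjoin to a locally compact space~$P$ a dense point,
obtaining a space $\Xi (P)$ in which every nonempty open set
contains all of~$P$ outside a compact set,
and they use algebras with this primitive ideal space
to produce unusual group actions.
This topology suits our problem for the following reason.
A local multiplier may disregard everything
outside a dense open subset of $\Prim (A)$.
So a single obstruction to innerness can usually be removed,
and in a direct sum the obstructions can be removed one at a time.
But if a sequence of obstructions goes to infinity in a space like $\Xi (P)$,
then every nonempty open set contains almost all of them.
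We build this property of the ideals directly into our algebras.
Their primitive ideal spaces are not literally of the form $\Xi (P)$,
and no theorem of~\cite{KP} is needed.

To keep the derivation bounded,
the $n$th obstruction must have size about~$1$,
yet live in an algebra Morita equivalent to one
on which the derivation is very small.
This is where uncountability enters.
We get such obstructions from long chains of overlapping copies
of a given algebra,
modelled on the Tychonoff corkscrew of general topology~\cite{SS}.
The overlaps are provided by a Fock--Toeplitz tensor factor.
Such factors also occur, for another purpose, in Section~6 of~\cite{KP}.

Section~\ref{S:Loc} contains lower and upper estimates
for the algebras $\ML{\beta} (A)$.
The chains are constructed in Section~\ref{S:Chain},
and in Section~\ref{S:Xi} we assemble a sequence of them
into one primitive algebra.
Section~\ref{S:Main} iterates this procedure
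to get (\ref{I1}), (\ref{I2}), and~(\ref{I3}).
Section~\ref{S:Outer} contains~(\ref{I4}) and two questions.

Ideals are closed and two sided, and tensor products are spatial.
We write $L (H)$ and $\cK (H)$
for the bounded and the compact operators on a Hilbert space~$H$,
and $\dens (A)$ for the least cardinality of a dense subset of~$A$.
The successor of a cardinal~$\mu$ is~$\mu^{+}$.
No set theory beyond ZFC is used.

\section{Local multipliers of irreducible algebras}\label{S:Loc}

Our examples come with faithful irreducible representations,
so all computations can be done on one Hilbert space.
We first give a way to show that an operator belongs to $\ML{\beta} (A)$.
We then introduce larger spaces $Q_{\beta} (A)$,
which are easier to handle,
and which will be used to show that an operator does not.

Call a nonzero C*-subalgebra $A \subset L (H)$ \emph{irreducible}
if its commutant is $\C 1$.
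A nonzero ideal $I$ of such an algebra is again irreducible.
Hence any two nonzero ideals have nonzero intersection,
every nonzero ideal is essential, and
\[
M (I) = \{ x \in L (H) \colon x I + I x \subset I \}.
\]
If $0 \neq J \subset I$ then $M (I) \subset M (J)$.
Thus $\Mloc (A)$ is the norm closure in $L (H)$
of the union of the upwards directed family of algebras $M (I)$.
It is irreducible, so the procedure can be repeated.
We have $\ML{0} (A) = A$ and
$\ML{\beta + 1} (A) = \Mloc \big( \ML{\beta} (A) \big)$,
and for a limit ordinal~$\gamma$, the algebra $\ML{\gamma} (A)$
is the closure of $\bigcup_{\beta < \gamma} \ML{\beta} (A)$.

For a nonzero projection $p \in A$, we identify $L (p H)$ with $p L (H) p$.
The corner $p A p$ is irreducible on $p H$,
and $p I p$ is a nonzero ideal of $p A p$
for every nonzero ideal $I$ of~$A$.

\begin{lem}\label{L:Corner}
Let $A \subset L (H)$ be irreducible
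and let $p \in A$ be a nonzero projection.
Then $p \ML{\beta} (A) p = \ML{\beta} (p A p)$ for every ordinal~$\beta$.
\end{lem}

\begin{proof}
By transfinite induction, it is enough to treat $\beta = 1$.
If $I$ is a nonzero ideal of~$A$, then $p M (I) p \subset M (p I p)$.
Conversely, let $J$ be a nonzero ideal of $p A p$, let $y \in M (J)$,
and let $I$ be the ideal of $A$ generated by~$J$.
Then $p I$ is the closed linear span of $J A$.
So $y I = y p I \subset I$.
The same applies to~$y^*$, whence $y \in M (I)$.
\end{proof}

The second part of the next lemma
is in the spirit of Sakai's theorem~\cite{Sk}:
what a derivation does on one corner
controls what it does on the ideal generated by that corner.

\begin{lem}\label{L:Lower}
Let $A \subset L (H)$ be irreducible,
let $h \in L (H)$ be selfadjoint with $[h, A] \subset A$,
and let $\beta$ be an ordinal.
\begin{enumerate}
\item\label{L:Lower:1}
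We have $\big[ h, \ML{\beta} (A) \big] \subset \ML{\beta} (A)$.
\item\label{L:Lower:2}
If there is a nonzero projection $p \in A$ with $h p \in \ML{\beta} (A)$,
then $h \in \ML{\beta + 1} (A)$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{L:Lower:1}), it is again enough to treat $\beta = 1$.
Let $I$ be a nonzero ideal of~$A$.
Since $I$ is spanned by products of pairs of its elements,
the Leibniz rule gives $[h, I] \subset I$.
For $x \in M (I)$ and $a \in I$ we then have
$[h, x] a = [h, x a] - x [h, a] \in I$,
and similarly $a [h, x] \in I$.
So $[h, M (I)] \subset M (I)$.

For~(\ref{L:Lower:2}),
let $J$ be the ideal of $\ML{\beta} (A)$ generated by~$p$.
If $a, b \in \ML{\beta} (A)$, then by~(\ref{L:Lower:1}),
\[
h a p b = [h, a] p b + a (h p) p b \in J.
\]
Thus $h J \subset J$, and taking adjoints gives $h \in M (J)$.
\end{proof}

\begin{dfn}\label{D:Q}
Let $A \subset L (H)$ be irreducible.
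Define $Q_{\gamma} (A) \subset L (H)$, for ordinals~$\gamma$, by recursion.
Set $Q_0 (A) = A$.
For $\gamma > 0$, let $Q_{\gamma} (A)$ be the norm closure of the union,
over all $\beta < \gamma$ and all nonzero ideals $I$ of~$A$, of the sets
\[
Q_{\beta} (A; I)
 = \{ x \in L (H) \colon x I + I x \subset Q_{\beta} (A) \}.
\]
\end{dfn}

By induction, $Q_{\gamma} (A)$ is a closed selfadjoint $A$-subbimodule
of $L (H)$ which increases with~$\gamma$,
the sets $Q_{\beta} (A; I)$ are selfadjoint $A$-subbimodules,
and the union in the definition is upwards directed.

\begin{lem}\label{L:Upper}
Let $A \subset L (H)$ be irreducible and let $\gamma$ be an ordinal.
\begin{enumerate}
\item\label{L:Upper:1}
We have $\ML{\gamma} (A) \subset Q_{\gamma} (A)$.
\item\label{L:Upper:2}
If $p \in A$ is a nonzero projection,
then $p Q_{\gamma} (A) p \subset Q_{\gamma} (p A p)$.
\item\label{L:Upper:3}
If $A$ is simple and unital, then $Q_{\gamma} (A) = A$.
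\end{enumerate}
\end{lem}

\begin{proof}
We claim that every nonzero ideal $J$ of $\ML{\gamma} (A)$
has nonzero intersection with~$A$.
We use induction, together with the fact that a nonzero ideal
in the closure of a directed union of C*-algebras
has nonzero intersection with one of them.
This fact takes care of limit ordinals.
If $\gamma = \beta + 1$, it provides a nonzero ideal $J_0$ of $\ML{\beta} (A)$
and a nonzero element $y \in J \cap M (J_0)$.
Then $0 \neq y J_0 \subset J \cap \ML{\beta} (A)$,
and the induction hypothesis applies to $J \cap \ML{\beta} (A)$.
The claim follows.

We prove~(\ref{L:Upper:1}) by induction.
Only the successor step needs an argument.
Let $J$ be a nonzero ideal of $\ML{\beta} (A)$ and let $x \in M (J)$.
Then $I = J \cap A$ is nonzero, and
$x I + I x \subset \ML{\beta} (A) \subset Q_{\beta} (A)$.
So $x \in Q_{\beta + 1} (A)$.

Part~(\ref{L:Upper:2}) also follows by induction.
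Indeed, if $x \in Q_{\beta} (A; I)$ and $a \in p I p$, then
$(p x p) a = p (x a) p$ and $a (p x p) = p (a x) p$
are in $p Q_{\beta} (A) p$.
For~(\ref{L:Upper:3}), observe that the only nonzero ideal contains~$1$.
\end{proof}

We recall two facts about tensor products.
The tensor product of two irreducible algebras is irreducible.
Also, every nonzero ideal of $A \otimes B$ contains $I \otimes J$
for some nonzero ideals $I \subset A$ and $J \subset B$.
The latter holds because, by Kirchberg's slice lemma
(Lemma~4.1.9 of~\cite{Rr}),
such an ideal contains a nonzero elementary tensor.

\begin{lem}\label{L:Slice}
Let $A \subset L (H)$ and $B \subset L (H')$ be irreducible,
and let $\zeta \in H'$ be a unit vector.
Define $V \colon H \to H \otimes H'$ by $V \xi = \xi \otimes \zeta$.
Then $V^* Q_{\gamma} (A \otimes B) V \subset Q_{\gamma} (A)$
for every ordinal~$\gamma$.
\end{lem}

\begin{proof}
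This is clear for $\gamma = 0$.
Assume it for all $\beta < \gamma$.
By continuity and the fact just recalled, we need only consider
$x \in Q_{\beta} (A \otimes B; \, I \otimes J)$,
with $\beta < \gamma$ and with $I$ and $J$ nonzero ideals.
Kadison's transitivity theorem gives a selfadjoint $e \in J$
with $e \zeta = \zeta$.
For $a \in I$, the operators
\[
(V^* x V) a = V^* x (a \otimes e) V
\qquad \text{and} \qquad
a (V^* x V) = V^* (a \otimes e) x V
\]
are in $Q_{\beta} (A)$ by the induction hypothesis.
So $V^* x V \in Q_{\beta} (A; I)$.
\end{proof}

\section{Chains of overlapping copies}\label{S:Chain}

In this section we place copies of an algebra at levels $0, 1, \ldots, N$,
and connect consecutive levels by further copies.
The connections force any operator which is well behaved on each copy
to take matching values on consecutive levels.
We start with the tensor factor which makes room for the connections.

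\begin{dfn}\label{D:Fock}
Let $X$ be an infinite set.
Let $F_X$ be the Hilbert space whose orthonormal basis
consists of the finite words in~$X$,
and let $\Omega \in F_X$ be the empty word.
For $a \in X$, let $s_a \in L (F_X)$ be the isometry
which puts the letter~$a$ in front of a word.
Let $S_X$ be the C*-algebra generated by these isometries.
\end{dfn}

\begin{lem}\label{L:Fock}
The algebra $S_X$ is unital, simple, nuclear, and irreducible,
and $\dens (S_X) \leq \mathrm{card} (X)$.
For each $y \in S_X$, the function
\[
b \mapsto \ip{y s_b \Omega}{s_b \Omega} - \ip{y \Omega}{\Omega}
\]
belongs to $c_0 (X)$.
In particular, it has countable support.
\end{lem}

\begin{proof}
Any countably infinite family of the generators
generates a copy of $\mathcal{O}_{\infty}$,
which is simple and nuclear~\cite{Cu}.
So $S_X$ is simple and nuclear.
The projections $1 - \sum_{a \in X_0} s_a s_a^*$,
for finite sets $X_0 \subset X$,
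converge strongly to the projection onto $\C \Omega$,
and $\Omega$ is cyclic.
This gives irreducibility.
The estimate on the density is clear.

It suffices to prove the statement about $c_0 (X)$
for $y = s_{\sigma} s_{\tau}^*$,
where $\sigma$ and $\tau$ are words
and $s_{\sigma}$ and $s_{\tau}$ are the corresponding products of generators.
If both words are empty, the function is zero.
Otherwise $\ip{y \Omega}{\Omega} = 0$,
and $\ip{y s_b \Omega}{s_b \Omega} = 0$
unless $b$ is the first letter of $\sigma$ or of~$\tau$.
\end{proof}

\begin{dfn}\label{D:Pair}
A \emph{derivation pair} $(A, h)$ on~$H$
consists of a unital irreducible algebra $A \subset L (H)$
and a selfadjoint operator $h \in L (H)$ such that $[h, A] \subset A$.
A \emph{step} for $(A, h)$ is a partial isometry $v \in A$
such that $[h, v] = v$.
A \emph{height operator} for $(A, h)$ is a selfadjoint operator $x \in L (H)$
such that, for every step~$v$,
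\[
v^* x v - v^* v x v^* v \geq v^* v.
\]
\end{dfn}

Equivalently, $\ip{x v \xi}{v \xi} \geq \ip{x \xi}{\xi} + \| \xi \|^2$
for every step $v$ and every $\xi \in v^* v H$.
If $v$ is a step then $[h, v^*] = - v^*$, so $v^* v$ commutes with~$h$.
It follows that $h$ itself is a height operator.
Also, if $x$ is a height operator,
$y$ is selfadjoint, and $\| x - y \| \leq \frac{1}{4}$,
then $2 y$ is a height operator.

\begin{prp}\label{P:Chain}
Let $(A, h)$ be a derivation pair on~$H$, let $N \in \N$,
let $\mu$ be an infinite cardinal with $\dens (A) \leq \mu$,
and let $\Lambda$ be a set of cardinality~$\mu^{+}$.
Then there are a set $X \supset \{ 0, \ldots, N \} \times \Lambda$
of cardinality~$\mu^{+}$,
a function $\ell \colon X \to \{ 0, \ldots, N \}$ with $\ell (j, \lambda) = j$,
a Hilbert space~$G$, a selfadjoint operator $k \in L (G)$,
and isometries $g_a \colon H \otimes F_X \to G$ for $a \in X$,
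with the following properties.
\begin{enumerate}
\item\label{P:Chain:1}
The ranges of the $g_a$ span a dense subspace of~$G$,
and $g_a^* g_b \in A \otimes S_X$ for all $a, b \in X$.
\item\label{P:Chain:2}
We have $\| k \| \leq \| h \| + N$,
and $k g_a = g_a (h \otimes 1 + \ell (a))$ for all $a \in X$.
\item\label{P:Chain:3}
Let $\beta$ be an ordinal, and let $x \in L (G)$ satisfy
$g_a^* x g_a \in Q_{\beta} (A \otimes S_X)$ for all $a \in X$.
Define $V \colon H \to H \otimes F_X$ by $V \xi = \xi \otimes \Omega$.
Then there is $\lambda \in \Lambda$ such that the operators
$x_j = V^* g_{(j, \lambda)}^* x g_{(j, \lambda)} V$,
for $0 \leq j \leq N$, are in $Q_{\beta} (A)$ and satisfy
\begin{equation}\label{E:Link}
v^* x_j v = v^* v x_{j + 1} v^* v
\end{equation}
for $0 \leq j < N$ and every step $v$ for $(A, h)$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose a norm dense subset $\mathcal{V}$ of the set of steps,
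with cardinality at most~$\mu$.
Let $X$ be the disjoint union of
\[
X_0 = \{ 0, \ldots, N \} \times \Lambda
\qquad \text{and} \qquad
X_1 = \{ 0, \ldots, N - 1 \} \times \mathcal{V} \times \N.
\]
Set $\ell (j, \lambda) = j$ on $X_0$ and $\ell (j, v, i) = j + 1$ on~$X_1$.
The set $X_1$, which indexes the connecting copies,
has cardinality at most~$\mu$.

Let $G_0 = \bigoplus_{m \in X_0} H \otimes F_X$,
and for $m \in X_0$ let $g_m$ be the inclusion of the $m$th summand.
For $w = (j, v, i) \in X_1$, define $u_w \colon H \otimes F_X \to G_0$ by
\[
u_w = \sum_{\lambda \in \Lambda} \Big(
  g_{(j, \lambda)} \big( v \otimes s_w s_{(j, \lambda)}^* \big)
  + g_{(j + 1, \lambda)} \big( v^* v \otimes s_w s_{(j + 1, \lambda)}^* \big)
  \Big).
\]
The terms are partial isometries
with orthogonal initial spaces and orthogonal ranges.
So the sum converges strongly to a partial isometry.
Its initial projection is
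\[
e_w = v^* v \otimes \sum_{m \in \{ j, j + 1 \} \times \Lambda} s_m s_m^*,
\]
which commutes with $h \otimes 1$.
If $w \neq w'$ then $u_w^* u_{w'} = 0$, because $s_w^* s_{w'} = 0$.
Set
\[
G = G_0 \oplus \bigoplus_{w \in X_1} (1 - e_w) (H \otimes F_X).
\]
For $w \in X_1$, let $g_w \eta$ be the sum of $u_w \eta \in G_0$
and of $(1 - e_w) \eta$ in the summand indexed by~$w$.
Then $g_w$ is an isometry.

The ranges of the $g_a$ clearly span a dense subspace.
If $a$ and $b$ are distinct, and both are in $X_0$ or both are in~$X_1$,
then $g_a^* g_b = 0$.
For $m \in X_0$ and $w = (j, v, i) \in X_1$,
the operator $g_m^* g_w$ is one of
$v \otimes s_w s_m^*$, $v^* v \otimes s_w s_m^*$, and~$0$.
This proves~(\ref{P:Chain:1}).

Let $k$ act as $h \otimes 1 + \ell (a)$
on the summand of $G$ indexed by $a \in X$.
For a step~$v$ we have
\[
(h + j) v = v (h + j + 1)
\qquad \text{and} \qquad
(h + j + 1) v^* v = v^* v (h + j + 1).
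\]
Therefore $k u_w = u_w (h \otimes 1 + \ell (w))$ for $w \in X_1$,
and~(\ref{P:Chain:2}) follows.

Now let $x$ be as in~(\ref{P:Chain:3}).
For $a, b \in X$ and $\xi \in H$, set
\begin{align*}
\varphi_a (\xi)
 & = \ip{x g_a (\xi \otimes \Omega)}{g_a (\xi \otimes \Omega)},
\\
\varphi_{a, b} (\xi)
 & = \ip{x g_a (\xi \otimes s_b \Omega)}{g_a (\xi \otimes s_b \Omega)}.
\end{align*}
Use Lemma~\ref{L:Slice}, with the two factors exchanged,
and Lemma~\ref{L:Upper}(\ref{L:Upper:3}).
They show that for a unit vector~$\xi$,
the compression of $g_a^* x g_a$ to $\xi \otimes F_X$ is an element of~$S_X$.
So Lemma~\ref{L:Fock} gives, for all $a \in X$ and $\xi \in H$,
\begin{equation}\label{E:c0}
\big( b \mapsto \varphi_{a, b} (\xi) - \varphi_a (\xi) \big) \in c_0 (X).
\end{equation}

For $w \in X_1$, let $E_w$ be the set of $b \in X$
such that $\varphi_{w, b} \neq \varphi_w$ as functions on~$H$.
These functions are continuous.
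Since $A$ has a cyclic vector,
$H$ has a dense subset of cardinality at most~$\mu$.
Hence (\ref{E:c0}) implies that $E_w$ has cardinality at most~$\mu$,
and then so does $\bigcup_{w \in X_1} E_w$.
We can therefore choose $\lambda \in \Lambda$ such that
$(j, \lambda) \notin E_w$ for all $j \in \{ 0, \ldots, N \}$
and all $w \in X_1$.
The corresponding operators $x_j$ are in $Q_{\beta} (A)$
by Lemma~\ref{L:Slice}.

Fix $j < N$, $v \in \mathcal{V}$, and $\xi \in v^* v H$.
For $w = (j, v, i)$, the definition of $g_w$ gives
\begin{align*}
g_w \big( \xi \otimes s_{(j, \lambda)} \Omega \big)
  & = g_{(j, \lambda)} (v \xi \otimes s_w \Omega),
\\
g_w \big( \xi \otimes s_{(j + 1, \lambda)} \Omega \big)
  & = g_{(j + 1, \lambda)} (\xi \otimes s_w \Omega).
\end{align*}
Combining these equations with the choice of~$\lambda$, we obtain
\[
\varphi_{(j, \lambda), w} (v \xi)
 = \varphi_{w, (j, \lambda)} (\xi)
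 = \varphi_w (\xi)
 = \varphi_{w, (j + 1, \lambda)} (\xi)
 = \varphi_{(j + 1, \lambda), w} (\xi).
\]
Let $i \to \infty$, and apply~(\ref{E:c0}) to the first and last terms.
The result is
$\varphi_{(j, \lambda)} (v \xi) = \varphi_{(j + 1, \lambda)} (\xi)$,
that is, $\ip{x_j v \xi}{v \xi} = \ip{x_{j + 1} \xi}{\xi}$.
By polarization, (\ref{E:Link}) holds for $v \in \mathcal{V}$.
By continuity, it holds for all steps.
\end{proof}

\section{Sending the chains to infinity}\label{S:Xi}

We now combine a sequence of chains into one algebra,
in such a way that each nonzero ideal contains all but finitely many of them.
The following definition isolates the feature of the spaces $\Xi (P)$
which we need.

\begin{dfn}\label{D:Xi}
A sequence $(q_n)_{n \in \N}$ of nonzero projections in a C*-algebra~$A$
is a \emph{$\Xi$-sequence} if each nonzero ideal of~$A$
contains $q_n$ for all but finitely many~$n$.
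A derivation pair $(A, h)$ is \emph{admissible}
if $A$ is nuclear and has a $\Xi$-sequence whose terms commute with~$h$.
\end{dfn}

For instance, Section~3 of~\cite{KP} provides an AF~algebra
with primitive ideal space $\Xi (\Z)$.
One gets a $\Xi$-sequence in it by taking $q_n$ to be any nonzero projection
in the ideal corresponding to the complement of $\{ -n, \ldots, n \}$.

\begin{cns}\label{C:Main}
For $n \in \N$, let $(A_n, h_n)$ be an admissible pair on~$H_n$,
let $(q_{n, m})_{m \in \N}$ be a $\Xi$-sequence in $A_n$
commuting with~$h_n$,
let $\xi_n \in H_n$ be a unit vector,
and let $\mu_n \geq \dens (A_n)$ be an infinite cardinal.
Choose an integer $N_n \geq 2^n (1 + \| h_n \|)$.
Apply Proposition~\ref{P:Chain} to $(A_n, h_n)$, $N_n$, and~$\mu_n$,
and call the resulting objects
$\Lambda_n$, $X_n$, $\ell_n$, $G_n$, $k_n$, and $g_{n, a}$.

Set $K_n = H_n \otimes F_{X_n}$ and $T_n = A_n \otimes S_{X_n}$.
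Let $K$ be the infinite tensor product of the spaces~$K_n$
with respect to the vectors $\xi_n \otimes \Omega$,
and let $T = \bigotimes_{n = 1}^{\infty} T_n \subset L (K)$.
This algebra is unital, nuclear, and irreducible.
Letting $h_n$ act on the tensor factor $H_n$ of~$K$, set
\[
d = \sum_{n = 1}^{\infty} N_n^{-1} h_n \in L (K).
\]
The series converges in norm, so $[d, T] \subset T$.
For each $n$, group the factors as
$K = K_{< n} \otimes K_n \otimes K_{> n}$, with $K_{< 1} = \C$.
Let $d_{< n} \in L (K_{< n})$ and $d_{> n} \in L (K_{> n})$
be the corresponding parts of the series.
Define projections commuting with $d_{< n}$ and $d$, respectively, by
\[
q_n' = \bigotimes_{m < n} (q_{m, n} \otimes 1) \in L (K_{< n})
\qquad \text{and} \qquad
q_n = q_n' \otimes 1 \otimes 1 \in T.
\]

Now set
\[
H = K \oplus \bigoplus_{n = 1}^{\infty}
     \big( q_n' K_{< n} \otimes G_n \otimes K_{> n} \big).
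\]
Let $f_0 \colon K \to H$ be the inclusion.
For $n \in \N$ and $a \in X_n$,
let $f_{n, a} = q_n' \otimes g_{n, a} \otimes 1$,
regarded as a map from $K$ to the $n$th summand of~$H$.
It is a partial isometry with initial projection~$q_n$.
Let $Y$ be the set consisting of $0$ and all the pairs $(n, a)$.
By Proposition~\ref{P:Chain}(\ref{P:Chain:1}),
we have $f_y^* f_z \in T$ for all $y, z \in Y$.
Therefore
\[
B = \overline{\mathrm{span}} \,
   \{ f_y b f_z^* \colon y, z \in Y, \ b \in T \}
\]
is a C*-algebra.
Set $A = B + \C 1$ and $p = f_0 f_0^* \in B$.
We identify $p H$ with~$K$, so that $p A p = p B p = T$.

Finally, let $h$ act as $d$ on~$K$, and as
\[
d_{< n} \otimes 1 \otimes 1 + N_n^{-1} (1 \otimes k_n \otimes 1)
 + 1 \otimes 1 \otimes d_{> n}
\]
on the $n$th summand of~$H$.
By Proposition~\ref{P:Chain}(\ref{P:Chain:2}),
we have $\| h \| \leq 2$ and
\begin{equation}\label{E:hf}
h f_y = f_y (d + \theta_y),
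\qquad \text{where} \quad
\theta_0 = 0 \quad \text{and} \quad \theta_{n, a} = \ell_n (a) / N_n.
\end{equation}
\end{cns}

\begin{lem}\label{L:Adm}
In Construction~\ref{C:Main}, the pair $(A, h)$ is admissible,
and $\dens (A) \leq \sup_n \mu_n^{+}$.
If $I$ is a nonzero ideal of~$A$,
then for all but finitely many~$n$,
we have $f_{n, a} f_{n, a}^* \in I$ for all $a \in X_n$.
\end{lem}

\begin{proof}
An operator commuting with $B$ commutes with~$p$,
and so acts on $K$ as a scalar.
Since it also commutes with $f_y f_0^*$,
it acts as the same scalar on the range of~$f_y$.
These ranges span a dense subspace, so $A$ is irreducible.
By~(\ref{E:hf}),
\begin{equation}\label{E:Der}
[h, \, f_y b f_z^*] = f_y \big( [d, b] + (\theta_y - \theta_z) b \big) f_z^*
\end{equation}
for $y, z \in Y$ and $b \in T$.
Hence $[h, A] \subset A$.
The projection $p$ is full in~$B$,
so $B$ is Morita equivalent to~$T$, and is therefore nuclear~\cite{Br}.
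Thus $A$ is nuclear.
The estimate on the density is immediate.

Let $I$ be a nonzero ideal of~$A$.
Then $p I p$ is a nonzero ideal of~$T$,
so it has nonzero intersection with $T_1 \otimes \cdots \otimes T_m$
for some~$m$.
Since the algebras $S_{X_n}$ are simple,
there are nonzero ideals $J_i \subset A_i$ such that
\[
(J_1 \otimes S_{X_1}) \otimes \cdots \otimes (J_m \otimes S_{X_m}) \otimes 1
  \subset p I p.
\]
For all sufficiently large $n > m$,
we have $q_{i, n} \in J_i$ for $i = 1, \ldots, m$,
and hence $q_n \in I$.
Thus $(q_n)_{n \in \N}$ is a $\Xi$-sequence in~$A$.
Its terms commute with~$h$.
The last assertion follows from
$f_{n, a} f_{n, a}^* = (f_{n, a} f_0^*) q_n (f_0 f_{n, a}^*)$.
\end{proof}

For each~$n$, choose a unit vector $\zeta_n \in q_n' K_{< n}$,
and set $\zeta_n' = \bigotimes_{m > n} (\xi_m \otimes \Omega) \in K_{> n}$.
For $0 \leq j \leq N_n$ and $\lambda \in \Lambda_n$,
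define an isometry $W_{n, j, \lambda} \colon H_n \to H$ by
\begin{equation}\label{E:W}
W_{n, j, \lambda} \xi
 = f_{n, (j, \lambda)}
    \big( \zeta_n \otimes (\xi \otimes \Omega) \otimes \zeta_n' \big).
\end{equation}

\begin{lem}\label{L:Desc}
Keep the notation of Construction~\ref{C:Main} and~(\ref{E:W}).
\begin{enumerate}
\item\label{L:Desc:1}
For each $n \in \N$ and $\lambda \in \Lambda_n$,
there is a step $v$ for $(A, h)$
such that $v W_{n, 0, \lambda} = W_{n, N_n, \lambda}$.
\item\label{L:Desc:2}
Let $\beta$ be an ordinal, let $I$ be a nonzero ideal of~$A$,
and let $x \in Q_{\beta} (A; I)$.
Then for all but finitely many~$n$,
there is $\lambda \in \Lambda_n$ such that the operators
$x_j = W_{n, j, \lambda}^* x W_{n, j, \lambda}$,
for $0 \leq j \leq N_n$, are in $Q_{\beta} (A_n)$
and satisfy~(\ref{E:Link})
for $0 \leq j < N_n$ and every step $v$ for $(A_n, h_n)$.
\end{enumerate}
\end{lem}

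\begin{proof}
For~(\ref{L:Desc:1}), take
$v = f_{n, (N_n, \lambda)} f_{n, (0, \lambda)}^*$.
Both maps $f_{n, (N_n, \lambda)}$ and $f_{n, (0, \lambda)}$
have initial projection~$q_n$.
So $v$ is a partial isometry with $v W_{n, 0, \lambda} = W_{n, N_n, \lambda}$.
Equation~(\ref{E:Der}) gives $[h, v] = v$.

For~(\ref{L:Desc:2}),
let $n$ be such that $f_{n, a} f_{n, a}^* \in I$ for all $a \in X_n$.
By Lemma~\ref{L:Adm}, this excludes only finitely many~$n$.
Using Lemma~\ref{L:Upper}(\ref{L:Upper:2}) at the last step, we get
\[
f_{n, a}^* x f_{n, a}
 = (f_0 f_{n, a}^*) (x f_{n, a} f_{n, a}^*) (f_{n, a} f_0^*)
 \in p Q_{\beta} (A) p
 \subset Q_{\beta} (T).
\]
Let $U \colon K_n \to K$ and $U' \colon G_n \to H$ be the isometries
given by the formula $\eta \mapsto \zeta_n \otimes \eta \otimes \zeta_n'$.
Then $f_{n, a} U = U' g_{n, a}$.
Since $T$ is the tensor product of $T_n$ and an irreducible algebra
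on $K_{< n} \otimes K_{> n}$,
Lemma~\ref{L:Slice} shows that
\[
g_{n, a}^* \big( (U')^* x U' \big) g_{n, a}
 = U^* f_{n, a}^* x f_{n, a} U \in Q_{\beta} (T_n)
\]
for all $a \in X_n$.
Now apply Proposition~\ref{P:Chain}(\ref{P:Chain:3}) to $(U')^* x U'$,
noting that $W_{n, j, \lambda} = U' g_{n, (j, \lambda)} V$.
\end{proof}

\section{Derivations which become inner at a prescribed stage}\label{S:Main}

We iterate Construction~\ref{C:Main},
starting from a familiar outer derivation.

\begin{exa}\label{E:Base}
Let $H$ have orthonormal basis $(\delta_{m, i})_{m \in \N, \, i \in \{ 0, 1 \}}$.
Set $A = \cK (H) + \C 1$,
and define $h$ by $h \delta_{m, i} = i \delta_{m, i}$.
Then $(A, h)$ is an admissible pair.
For the $\Xi$-sequence, we take every term to be the projection
onto $\C \delta_{1, 0}$.
The rank one partial isometry $v_m$
which sends $\delta_{m, 0}$ to $\delta_{m, 1}$ is a step.
For $x \in A$, we have
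\[
\lim_{m \to \infty} \big( \ip{x \delta_{m, 1}}{\delta_{m, 1}}
   - \ip{x \delta_{m, 0}}{\delta_{m, 0}} \big) = 0.
\]
So $A$ contains no height operator.
\end{exa}

The auxiliary algebra $E$ in the next theorem is needed for the induction.

\begin{thm}\label{T:Main}
For every countable ordinal~$\gamma$,
there is an admissible pair $(A, h)$ with $\dens (A) \leq \aleph_{\gamma}$
such that:
\begin{enumerate}
\item\label{T:Main:1}
$Q_{\gamma} (A)$ contains no height operator for $(A, h)$.
\item\label{T:Main:2}
For every unital irreducible algebra~$E$,
we have $h \otimes 1 \in \ML{\gamma + 1} (A \otimes E)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\gamma = 0$, use Example~\ref{E:Base}.
Condition~(\ref{T:Main:2}) holds
because $h \otimes 1$ is a multiplier of the ideal $\cK (H) \otimes E$.

Let $\gamma > 0$, and assume the result for all smaller ordinals.
Since $\gamma$ is countable,
there are ordinals $\gamma_n < \gamma$ such that, for each $\beta < \gamma$,
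we have $\gamma_n \geq \beta$ for infinitely many~$n$.
Let $(A_n, h_n)$ satisfy the conclusion for~$\gamma_n$.
Let $(A, h)$ be the result of Construction~\ref{C:Main},
with $\mu_n = \aleph_{\gamma_n}$.
By Lemma~\ref{L:Adm},
it is admissible and $\dens (A) \leq \aleph_{\gamma}$.

We prove~(\ref{T:Main:1}).
Suppose that $Q_{\gamma} (A)$ contains a height operator.
Approximate it to within $\frac{1}{4}$ by a selfadjoint element
of one of the sets $Q_{\beta} (A; I)$,
with $\beta < \gamma$ and $I \neq 0$, and multiply by~$2$.
This gives a height operator $x \in Q_{\beta} (A; I)$.
Choose $n$ such that $\gamma_n \geq \beta$
and the conclusion of Lemma~\ref{L:Desc}(\ref{L:Desc:2}) holds.
Write $N = N_n$, and let $x_0, \ldots, x_N \in Q_{\beta} (A_n)$
be the selfadjoint operators obtained there.
Since $x$ is a height operator,
Lemma~\ref{L:Desc}(\ref{L:Desc:1}) implies that $x_N - x_0 \geq 1$.
Set
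\[
z = x_0 + x_1 + \cdots + x_{N - 1} \in Q_{\gamma_n} (A_n).
\]
Let $v$ be a step for $(A_n, h_n)$, and set $e = v^* v$.
By~(\ref{E:Link}),
\[
v^* z v - e z e
 = \sum_{j = 0}^{N - 1} e (x_{j + 1} - x_j) e
 = e (x_N - x_0) e
 \geq e.
\]
So $z$ is a height operator for $(A_n, h_n)$.
This contradicts the choice of that pair.

We prove~(\ref{T:Main:2}).
For each~$n$, we can rearrange the tensor factors to write
$T \otimes E = A_n \otimes E_n$, with $E_n$ unital and irreducible.
By the induction hypothesis, and since $\gamma_n + 1 \leq \gamma$,
the operator given by $h_n$ on the factor $H_n$
belongs to $\ML{\gamma} (T \otimes E)$.
The series defining $d$ converges in norm,
so $d \otimes 1 \in \ML{\gamma} (T \otimes E)$.
Now $T \otimes E$ is the corner of $A \otimes E$ cut out by $p \otimes 1$.
Lemma~\ref{L:Corner} therefore gives
\[
(h \otimes 1) (p \otimes 1) = d \otimes 1 \in \ML{\gamma} (A \otimes E).
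\]
Since $[h \otimes 1, \, A \otimes E] \subset A \otimes E$,
Lemma~\ref{L:Lower}(\ref{L:Lower:2}) shows that
$h \otimes 1 \in \ML{\gamma + 1} (A \otimes E)$.
\end{proof}

\begin{cor}\label{C:Stage}
For every countable ordinal~$\gamma$,
there are a unital nuclear primitive C*-algebra~$A$,
with $\dens (A) \leq \aleph_{\gamma}$,
and a derivation of~$A$
which is implemented by an element of $\ML{\gamma + 1} (A)$
but by no element of $\ML{\gamma} (A)$.
\end{cor}

\begin{proof}
Take $(A, h)$ as in Theorem~\ref{T:Main}, and use the derivation $[h, \cdot]$.
Taking $E = \C$ gives $h \in \ML{\gamma + 1} (A)$.
If $y \in \ML{\gamma} (A)$ implements the derivation,
then $h - y$ commutes with~$A$, so is a scalar.
By Lemma~\ref{L:Upper}(\ref{L:Upper:1}), we get $h \in Q_{\gamma} (A)$.
This is impossible, because $h$ is a height operator.
\end{proof}

\begin{cor}\label{C:Ped}
There is a unital nuclear primitive C*-algebra~$A$
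with $\dens (A) = \aleph_1$
which has a derivation not implemented by any element of $\Mloc (A)$.
The algebra $\Mloc (A)$ has an outer derivation.
\end{cor}

\begin{proof}
Take $\gamma = 1$ in Corollary~\ref{C:Stage}.
The algebra is not separable, by Pedersen's theorem~\cite{Pd}.
The derivation extends to $\Mloc (A)$
by Lemma~\ref{L:Lower}(\ref{L:Lower:1}),
and the extension cannot be inner.
\end{proof}

\begin{cor}\label{C:Tower}
For every countable ordinal~$\gamma$,
there is a unital nuclear primitive C*-algebra~$A_{\gamma}$
with $\ML{\beta} (A_{\gamma}) \neq \ML{\beta + 1} (A_{\gamma})$
for all $\beta \leq \gamma$.
The direct sum $A$ of these algebras satisfies
$\ML{\beta} (A) \neq \ML{\beta + 1} (A)$ for every countable ordinal~$\beta$.
\end{cor}

\begin{proof}
Let $A_{\gamma}$ be as in Corollary~\ref{C:Stage}.
If two consecutive terms of the sequence agree,
then all later terms agree with them.
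This gives the first statement.
For the second, write $A = A_{\beta} \oplus A'$,
and use the fact that $\Mloc$ and direct limits
both respect finite direct sums.
\end{proof}

\section{Properly outer exponentials}\label{S:Outer}

Following Elliott~\cite{El2},
an automorphism $\alpha$ of~$A$ is \emph{properly outer} if
$\| \alpha |_I - \Ad (u) \| = 2$
for every nonzero $\alpha$-invariant ideal~$I$
and every unitary $u \in M (I)$.
Kishimoto's condition~\cite{Ks} asks instead that
\[
\inf \{ \| b a \alpha (b) \| \colon b \in D_{+}, \ \| b \| = 1 \} = 0
\]
for every $a \in A$ and every nonzero hereditary subalgebra $D \subset A$.
For separable algebras the two notions agree,
by Theorem~6.6 of~\cite{OP}.
Their main use is to show that nonzero ideals of a reduced crossed product
have nonzero intersection with~$A$.
We show that, without separability,
Elliott's condition implies neither Kishimoto's condition
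nor this conclusion.

\begin{thm}\label{T:Outer}
There is a unital nuclear primitive C*-algebra~$A$ of density~$\aleph_1$
with a norm continuous action $\alpha$ of~$\R$ such that:
\begin{enumerate}
\item\label{T:Outer:1}
If $|t| \geq \pi$, then $\alpha_t$ is properly outer.
\item\label{T:Outer:2}
No $\alpha_t$ satisfies Kishimoto's condition.
\item\label{T:Outer:3}
The crossed product $C^* (\Z, A, \alpha_{\pi})$ has a nonzero ideal
whose intersection with $A$ is zero,
although all nonzero powers of $\alpha_{\pi}$ are properly outer.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(A, h)$ be the pair constructed in Theorem~\ref{T:Main} for $\gamma = 1$.
Thus every $(A_n, h_n)$ is the pair of Example~\ref{E:Base}.
We use the $\Xi$-sequence given there, and take $\xi_n = \delta_{1, 0}$.
Then $d_{< n} q_n' = 0$ and $d_{> n} \zeta_n' = 0$.
So $\lim_{n \to \infty} \| h q_n \| = 0$,
and (\ref{E:hf}) and~(\ref{E:W}) give
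\begin{equation}\label{E:Eigen}
h W_{n, j, \lambda} \delta_{m, 0} = (j / N_n) W_{n, j, \lambda} \delta_{m, 0}.
\end{equation}
Set $\alpha_t = \Ad (e^{i t h}) |_A$,
which is the exponential of the derivation $i t [h, \cdot]$.

We prove~(\ref{T:Outer:1}).
Let $|t| \geq \pi$, let $I$ be a nonzero ideal,
let $u \in M (I)$ be unitary, and set $w = u^* e^{i t h}$.
Let $\Sigma$ be the closure of the numerical range of~$w$.
It is a convex set.
We claim that $0 \in \Sigma$.

Apply Lemma~\ref{L:Desc}(\ref{L:Desc:2}) with $\beta = 0$ and $x = u^*$.
For each sufficiently large~$n$, we get $\lambda \in \Lambda_n$
and operators $x_j \in A_n$.
Write $x_j$ as the sum of a scalar $z_j$ and a compact operator.
Equation~(\ref{E:Link}) for the step $v_m$ says that
$\ip{x_j \delta_{m, 1}}{\delta_{m, 1}}
  = \ip{x_{j + 1} \delta_{m, 0}}{\delta_{m, 0}}$.
Letting $m \to \infty$, we find that all the $z_j$ have the same value~$z$.
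Clearly $|z| \leq 1$.
By~(\ref{E:Eigen}),
\[
\lim_{m \to \infty}
 \ip{w W_{n, j, \lambda} \delta_{m, 0}}{W_{n, j, \lambda} \delta_{m, 0}}
 = e^{i t j / N_n} z.
\]
So $e^{i t j / N_n} z \in \Sigma$ for $0 \leq j \leq N_n$.
Since $|t| \geq \pi$, one of these $j$ satisfies
$| 1 + e^{i t j / N_n} | \leq |t| / N_n$.
By convexity, $\Sigma$ contains a number
of absolute value at most $|t| / (2 N_n)$.
Letting $n \to \infty$ proves the claim.

For a unit vector $\eta \in H$,
let $r$ be the projection onto $\C \eta$.
Then $2 r - 1$ is unitary, and
\[
\| w (2 r - 1) w^* - (2 r - 1) \|
 = 2 \big( 1 - | \ip{w \eta}{\eta} |^2 \big)^{1/2}.
\]
By the claim, $\Ad (w) - \id$ has norm $2$ as a map on $L (H)$.
Since $I$ is irreducible, Kaplansky's density theorem shows that
its restriction to $I$ also has norm~$2$.
That is, $\| \alpha_t |_I - \Ad (u) \| = 2$.

For~(\ref{T:Outer:2}), choose $n$ with $|t| \cdot \| h q_n \| \leq \frac{1}{4}$.
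If $b \in q_n A q_n$ is positive and has norm~$1$,
then $\| \alpha_t (b) - b \| \leq \frac{1}{2}$,
so $\| b \alpha_t (b) \| \geq \frac{1}{2}$.

For~(\ref{T:Outer:3}),
let $u_0$ be the standard unitary of $C^* (\Z, A, \alpha_{\pi})$.
Let $\sigma$ be the representation of this algebra on~$H$
which is the identity on~$A$ and sends $u_0$ to $e^{i \pi h}$.
Choose $n$ with $\pi \| h q_n \| < 1$, and set $c = q_n (u_0 - 1) q_n$.
The standard conditional expectation sends $c$ to $- q_n$,
so $\| c \| \geq 1$.
On the other hand, $\| \sigma (c) \| < 1$.
Thus $\ker (\sigma)$ is nonzero, while $\ker (\sigma) \cap A = 0$.
The statement about the powers of $\alpha_{\pi}$
is contained in~(\ref{T:Outer:1}).
\end{proof}

Two matters are left open by our method.
The first arises because the choice of $\lambda$
in Proposition~\ref{P:Chain} requires $\Lambda$ to be uncountable.

\begin{qst}\label{Q:Sep}
Is there a separable C*-algebra~$A$
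such that $\Mloc (A)$ has an outer derivation?
Is there one such that $\ML{3} (A) \neq \ML{2} (A)$?
\end{qst}

The second arises because Construction~\ref{C:Main}
combines only countably many pairs at a time.

\begin{qst}\label{Q:Never}
Is there a derivation of a C*-algebra~$A$
which is not implemented in $\ML{\beta} (A)$ for any ordinal~$\beta$?
\end{qst}

\end{document}
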